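\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\begin{document}
\begin{center}
\Large{Classification of Three-Term Bilinear Equations and B\"acklund Transformations for Generalized Ultradiscrete Soliton Solution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
All nondegenerate three-term ultradiscrete bilinear equations satisfied by the generalized soliton solution of Nagai and Takahashi are determined, for an arbitrary continuous dispersion relation and any number of independent variables. They form two explicit classes, and the same classes give all nondegenerate three-term B\"acklund transformations that add a largest soliton. In two independent variables the known dispersion relation is the only possible one, and we find the exact ranges of validity of the known equations and transformation. We also show that no fixed number of solitons suffices to test an ultradiscrete equation for multi-soliton solutions.
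\end{abstract}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The existence of $N$-soliton solutions for every $N$ is a strong restriction on a bilinear equation. For continuous and discrete equations it has been used to classify equations, with Hirota's three-soliton condition as the working test\cite{Hietarinta, HZ}.\par
Ultradiscretization\cite{Tokihiro} turns a discrete bilinear equation into one written with max and addition. The soliton solutions then have two expressions. Type I is a maximum of finitely many linear functions. Type II is an ultradiscrete permanent (UP), introduced by Takahashi and Hirota for the ultradiscrete KdV (uKdV) equation\cite{uKdV} and applied by Nagai to the ultradiscrete Toda (uToda) equation\cite{Nagai}.\par
Nagai and Takahashi\cite{NT} unified these two cases by the generalized solution
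\begin{equation} \label{solution}
  f=\max_{\mu_j=0,1}\Bigl(\sum_{1\le j\le N}\mu_js_j-\sum_{1\le j<j'\le N}\mu_j\mu_{j'}r_j\Bigr),
\end{equation}
where $s_j=p_jn-q_ji+\xi_j$, $0\le p_1\le\dots\le p_N$ and $r_j=kp_j+lq_j$. They proved
\begin{equation} \label{kdv}
  f^n_i+f^{n+k}_{i-l+1}=\max(f^{n+k-1}_{i-l}+f^{n+1}_{i+1},\ f^{n+k}_{i-l}+f^n_{i+1}-L)
\end{equation}
for $q_j=\min(p_j,L)$, $k\ge2$, $l\ge0$, and
\begin{equation} \label{toda}
  f^n_i+f^{n+k-1}_{i-l-1}=\max(f^{n+k-1}_{i-l}+f^n_{i-1},\ f^{n+k}_{i-l}+f^{n-1}_{i-1}-L)
\end{equation}
for $q_j=\max(0,p_j-L)$, $k,l\ge1$. For the $(N+1)$-soliton solution $g$, they obtained the B\"acklund transformation
\begin{equation} \label{NTback}
  f^n_i+g^{n+\alpha}_{i+\beta}=\max(f^{n+\alpha}_{i+\beta}+g^n_i,\ f^{n-k+\alpha}_{i+l+\beta}+g^{n+k}_{i-l}-A)
\end{equation}
with $A=(k-\alpha)p_{N+1}+(l+\beta)q_{N+1}$. Here they assumed that $q_j$ and $p_j-q_j$ are nonnegative and nondecreasing, $0\le\alpha\le k$ and $\alpha-k-l\le\beta\le\alpha$.\par
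Further identities come from the conditional ultradiscrete Pl\"ucker relation\cite{Plucker} and, for theta functions, from the tropical Fay identity\cite{IT}. B\"acklund and Darboux transformations are studied in \cite{Shinzawa, uBack, NGW}. The closest work is Nakata's construction of solutions to the ultradiscrete KP (uKP) equation and its hierarchy\cite{Nakata1, Nakata2}. It covers (\ref{solution}) with $r_j=P_j+Q_j$ for two arbitrary nondecreasing positive sequences. These results give sufficient conditions for an identity among multi-soliton solutions. To our knowledge, the converse problem of finding all equations for (\ref{solution}) has not been solved.\par
In this article, we solve it for three-term equations. We take (\ref{solution}) with
\begin{equation} \label{def s}
  s_j=\omega(r_j)\cdot\bn+\xi_j,\qquad \bn\in\mathbb{R}^d,\qquad 0<r_1\le\dots\le r_N,
\end{equation}
where the dispersion relation $\omega:[0,\infty)\to\mathbb{R}^d$ is any continuous map with $\omega(0)=0$. We call $r_j$ the amplitudes and $\xi_j$ the phases. The setting of \cite{NT} is $d=2$, $\omega=(p,-q)$, with $p$ and $q$ regarded as functions of $r=kp+lq$. We say that a relation \emph{holds} if it is true for all $N\ge0$, all amplitudes and all phases.\par
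The article is arranged as follows. Section 2 classifies the bilinear equations and shows that there is no finite soliton test. Section 3 classifies the B\"acklund transformations. Section 4 treats two independent variables and returns to (\ref{kdv}) and (\ref{toda}). Section 5 contains concluding remarks.\par
Throughout, $r$ also denotes the identity function. For an interval $I=[x,y]$ we write $|I|=y-x$ and $\varphi(I)=\varphi[x,y]=\varphi(y)-\varphi(x)$. The slopes of $\varphi$ on a set are the numbers $\varphi(I)/|I|$ for intervals $I$ in that set. We put $\bar\varphi=\varphi-r$.
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bilinear Equations for an Arbitrary Dispersion Relation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Consider the general three-term equation
\begin{equation} \label{general}
  f(\bn+\ba_0)+f(\bn+\ba_0')=\max_{i=1,2}\bigl(f(\bn+\ba_i)+f(\bn+\ba_i')-A_i\bigr),
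\end{equation}
and define functions of $r$ by
\begin{equation} \label{def phi}
  M_i=\omega\cdot(\ba_i'+\ba_i),\qquad \varphi_i=\omega\cdot(\ba_i'-\ba_i).
\end{equation}
We call (\ref{general}) \emph{nondegenerate} if $(M_i,\pm\varphi_i)\ne(M_0,\varphi_0)$ for $i=1,2$. This only says that the left-hand side is not repeated on the right.\par
A triple $(u,v,w)$ of continuous functions on $[0,\infty)$ vanishing at $0$ is called \emph{admissible} if there are $0\le b\le c\le\infty$, with $b<\infty$, satisfying the following conditions.
\begin{itemize}
\item[(A1)] $0\le u[x,b]\le b-x$ for $0\le x\le b$, and $0\le u[c,y]\le y-c$ for $c\le y<\infty$.
\item[(A2)] $v-u$ and $w-u$ are constant on $[c,\infty)$.
\item[(A3)] The triple belongs to one of two classes.\\
\emph{Class 0.} Here $c<\infty$. On $[0,b]$, $v=-u$, and either $w=u$ or $w=2r-u$. On $[b,c]$, $u$ and $v$ are constant and the slopes of $w$ lie in $[0,2]$.\\
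\emph{Class 1.} On $[0,b]$, $w=2r-u$, and either $v=u$ or $v=-u$. On $[b,c]$, $u$ and $w$ have slope $1$ and the slopes of $v$ lie in $[-1,1]$.
\end{itemize}
Conditions on $[c,\infty)$ are void if $c=\infty$. In both classes $w-u$ is constant for large $r$, and we denote this constant by $C$. Our main result is the following.
\begin{proposition} \label{prop main}
A nondegenerate equation (\ref{general}) holds if and only if $M_0=M_1=M_2$ and, after exchanging $i=1,2$ and changing the signs of some $\varphi_i$ if necessary,
\begin{equation} \label{criterion}
  (\varphi_0,\varphi_1,\varphi_2)\ \text{is admissible},\qquad A_1=0,\qquad 2A_2=C.
\end{equation}
These conditions are sufficient for degenerate equations as well.
\end{proposition}
If $P$ and $Q$ are taken as nondecreasing functions of $r=P+Q$, Theorem 2 of \cite{Nakata2} gives triples of both classes in which all slopes of $u$ lie in $[0,1]$. For those triples sufficiency is due to Nakata. The new points are the necessity and the weaker condition (A1). It restricts only the chords ending at $b$ or starting at $c$, so $u$ need be neither monotone nor Lipschitz.\par
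Every triple $(u,v,w)$ arises as $(\varphi_0,\varphi_1,\varphi_2)$ from the uKP equation
\begin{equation} \label{ukp}
\begin{aligned}
  f(\bn+\be_1)+f(\bn+\be_2+\be_3)=\max\bigl(&f(\bn+\be_2)+f(\bn+\be_1+\be_3),\\
  &f(\bn+\be_3)+f(\bn+\be_1+\be_2)-A\bigr)
\end{aligned}
\end{equation}
with $\omega=\frac12(v+w,u+w,u+v)$. The next proposition shows that Proposition~\ref{prop main} cannot be replaced by a three-soliton test, or by any test with a fixed number of solitons.
\begin{proposition} \label{prop test}
For every $A>0$ and $N\ge2$, there is a piecewise linear $\omega$ making (\ref{ukp}) nondegenerate such that every function (\ref{solution}) with at most $N$ solitons satisfies (\ref{ukp}), while some function with $N+1$ solitons does not.
\end{proposition}

\subsection{Reduction to walks}
Let $R=\{r_1,\dots,r_N\}$, counted with multiplicity. A \emph{walk} of $R$ is a step function $S(r)=\sum_{r_j>r}\sigma_j$ with $\sigma_j=\pm1$. Partial sums of this kind are also used in \cite{Nakata3}. For continuous $\varphi$ with $\varphi(0)=0$, the $\varphi$-weight of $S$ is the sum of $S\varphi(I)-\frac12S^2|I|$ over the intervals $I$ of constancy of $S$. Its maximum over all walks is
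\begin{equation} \label{def F}
  F_\varphi(R)=\max_{\sigma_j=\pm1}\Bigl(\sum_j\sigma_j\varphi(r_j)-\sum_{j<j'}\sigma_j\sigma_{j'}r_j\Bigr)-\frac12\sum_jr_j .
\end{equation}
It is continuous in the amplitudes, and $F_{-\varphi}=F_\varphi$.\par
Regard $f$ as a function of $s=(s_j)$, and write $s+\varphi$ for $(s_j+\varphi(r_j))$. As in \cite{uKdV, NT}, we pass to the sum $1+\kappa_j$ and the difference $\sigma_j$ of the two variables $\mu_j$ in a bilinear term. This gives
\begin{equation} \label{expansion}
\begin{aligned}
  &f(s-\varphi/2)+f(s+\varphi/2)=\sum_js_j-\frac12\sum_{j<j'}r_j\\
  &\qquad+\max_{\kappa,\sigma}\Bigl(\sum_j\kappa_jt_j+\frac12\sum_j\sigma_j\varphi(r_j)-\frac12\sum_{j<j'}(\sigma_j\sigma_{j'}+\kappa_j\kappa_{j'})r_j\Bigr),
\end{aligned}
\end{equation}
where $t_j=s_j-\frac12\sum_{j'\ne j}\min(r_j,r_{j'})$ and $(\kappa_j,\sigma_j)$ runs over $(\pm1,0)$, $(0,\pm1)$.\par
For fixed $\kappa$, the maximum over $\sigma$ is $\frac12F_\varphi(\{r_j:\kappa_j=0\})$ plus a term independent of $\varphi$. If all $t_j=0$, the argument for $(\kappa,\sigma)$ is the average of those for $(0,\sigma+\kappa)$ and $(0,\sigma-\kappa)$, so the maximum is attained at $\kappa=0$. Hence, when $M_0=M_1=M_2$, equation (\ref{general}) holds if and only if
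\begin{equation} \label{reduced}
  F_{\varphi_0}(R)=\max_{i=1,2}\bigl(F_{\varphi_i}(R)-2A_i\bigr)
\end{equation}
for all $R$. The same equivalence is valid with at most $N$ solitons on both sides.\par
For an interval $I$ and a parity $\varepsilon\in\{0,1\}$, put
\begin{equation} \label{def h}
\begin{aligned}
  h_\varepsilon(\varphi,I)&=\max_{z\in2\mathbb{Z}+\varepsilon}\Bigl(z\varphi(I)-\frac{z^2}{2}|I|\Bigr)\\
  &=\frac{\varphi(I)^2}{2|I|}-\frac{|I|}{2}\,\mathrm{dist}\Bigl(\frac{\varphi(I)}{|I|},2\mathbb{Z}+\varepsilon\Bigr)^2 .
\end{aligned}
\end{equation}
As functions of $|\varphi(I)|$, $h_1$ is strictly increasing and $h_0$ is nondecreasing. We have $h_0\ge0$, with equality if $|\varphi(I)|\le|I|$. Moreover,
\begin{equation} \label{dual}
  h_\varepsilon(\varphi,I)=\varphi(I)-\tfrac12|I|+h_{1-\varepsilon}(\bar\varphi,I).
\end{equation}
A \emph{block} is an interval with a parity. A \emph{block configuration} is a division of some $[0,y]$ into finitely many blocks. Put sufficiently many amplitudes at each positive endpoint, in numbers that produce the given parities. Then a walk can take the optimal value on every block. Thus we get a set $R$ such that $F_\varphi(R)=\sum h_\varepsilon(\varphi,I)$ for each of the finitely many functions $\varphi$ under consideration.\par
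We also use the configuration $R(x,y)$, $0\le x<y$. It has a block $[0,x]$, omitted if $x=0$, and a single amplitude at $y$. The interval $[x,y]$ then contributes $|\varphi[x,y]|-\frac12(y-x)$.\par
Suppose that $\psi=\eta u+2jr$ on $[0,x]$, where $\eta=\pm1$ and $j\in\mathbb{Z}$. By (\ref{def h}), any blocks filling $[0,x]$ contribute
\begin{equation} \label{lambda}
  \lambda(x)=2j\eta u(x)+2j^2x=\frac{\psi(x)^2-u(x)^2}{2x}
\end{equation}
to $F_\psi-F_u$, with $\lambda(0)=0$. A block on which $\psi-u$ or $\psi+u$ is constant contributes $0$. The following lemma is the converse.
\begin{lemma} \label{lemma rigid}
Let $\Delta$ be the sum of $h_\varepsilon(\psi,I)-h_\varepsilon(u,I)$ over a collection of blocks.
\begin{itemize}
\item[(i)] If $\Delta$ is the same for all divisions of $[0,t]$ into blocks, then $\psi=\eta u+2jr$ on $[0,t]$ for some $\eta=\pm1$ and $j\in\mathbb{Z}$.
\item[(ii)] If $\Delta=0$ for all divisions of $[t,y]$ and all $y>t$, then $\psi-u$ or $\psi+u$ is constant on $[t,\infty)$.
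\end{itemize}
\end{lemma}
To prove it, put $U=\psi+u$ and $V=\psi-u$. In (i), the contribution of $I$ does not depend on its parity. By (\ref{def h}), the slopes of $\psi$ and $u$ over $I$ are at the same distance from $2\mathbb{Z}$. Hence $U(I)/|I|$ or $V(I)/|I|$ is an even integer, and the contribution is $U(I)V(I)/(2|I|)$. The contribution is also additive over adjacent intervals $I,J$, which means
\begin{equation*}
  \Bigl(\frac{U(I)}{|I|}-\frac{U(J)}{|J|}\Bigr)\Bigl(\frac{V(I)}{|I|}-\frac{V(J)}{|J|}\Bigr)=0 .
\end{equation*}
So over any three points of $[0,t]$, the graph of $U$ or that of $V$ is collinear.\par
Suppose that the graph of $U$ forms a triangle over $x,y,z$. Then the graph of $V$ over these points lies on a line $\ell$. Any fourth point of the graph of $U$ is off the line through some side of the triangle, so the corresponding point of the graph of $V$ lies on $\ell$. Thus one of $U,V$ is linear on $[0,t]$. If its slope is an even integer, (i) follows. Otherwise all slopes of the other function are even integers, and by continuity that function is an even multiple of $r$. This proves (i).\par
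In (ii), every odd block contributes $0$, so $U(I)V(I)=0$ for all $I\subset[t,\infty)$. If $U(x)\ne U(y)$, then $V(x)=V(y)$. For any $z$, $U(z)$ differs from $U(x)$ or $U(y)$, and so $V(z)=V(x)$. This proves the lemma.\par
We can now show that a nondegenerate equation which holds has $M_0=M_1=M_2$. Let $T_i=f(\bn+\ba_i)+f(\bn+\ba_i')$. Add $\nu$ solitons of amplitude $r$ with very large phases. Their variables $\mu$ are all equal to $1$, so they shift the other phases and add $\nu M_i(r)$ to $T_i$, up to a common term. Therefore
\begin{equation} \label{midpoint}
  T_0+\nu M_0(r)=\max_{i=1,2}\bigl(T_i+\nu M_i(r)-A_i\bigr)\qquad(\nu=0,1,2,\dots).
\end{equation}
This gives $M_i\le M_0$. If, say, $M_1(r)<M_0(r)$ for some $r$, then $T_0=T_2-A_2$ identically. The same argument applied to this identity gives $M_2=M_0$, and $N=0$ gives $A_2=0$. Then $F_{\varphi_2}=F_{\varphi_0}$, and Lemma~\ref{lemma rigid}(ii) with $t=0$ gives $\varphi_2=\pm\varphi_0$. This contradicts nondegeneracy.\par
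The empty set in (\ref{reduced}) gives $\min(A_1,A_2)=0$. Thus it remains to determine the triples $(u,v,w)$ and constants $C\ge0$ for which
\begin{equation} \label{DE}
  \max(D,E)=0,\qquad D=F_v-F_u,\qquad E=F_w-F_u-C,
\end{equation}
for all $R$.

\subsection{Proof of sufficiency} \label{sec suff}
Let $(u,v,w)$ be admissible and fix $R$. If $c=\infty$, choose a finite $c$ larger than $b$ and all amplitudes, and redefine the three functions to be constant beyond it. This changes neither admissibility nor (\ref{DE}). By continuity we may assume that the amplitudes are distinct and differ from $b$ and $c$.\par
A \emph{piece} on an interval is an integer step function which has the same parity as the walks of $R$, and jumps by $\pm1$ exactly at the amplitudes. A piece on $[c,\infty)$ must vanish for large $r$. Let $X$ and $Z$ be the largest $u$-weights of pieces on $[0,b]$ and $[c,\infty)$.\par
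We claim that $X$ is attained by a piece whose value next to $b$ is $0$ or $1$. If this value is at least $2$, let $(x,b)$ be the maximal interval on which $S\ge2$, and subtract $2$ there. The result is a piece, and by (A1) its weight has changed by
\begin{equation} \label{down}
  -2u[x,b]+2\int_x^b(S-1)\,dr\ge2(b-x-u[x,b])\ge0 .
\end{equation}
If the value is negative, let $(x,b)$ be the maximal interval on which $S\le-1$, and add $2$ there. The change is
\begin{equation} \label{up}
  2u[x,b]-2\int_x^b(S+1)\,dr\ge2u[x,b]\ge0 .
\end{equation}
Repeating these steps proves the claim. The same argument applies to $Z$ at $c$.\par
Join these two optimal pieces by the piece on $[b,c]$ with values in $\{0,1\}$, and call the resulting walk $S^*$. The amplitudes divide $[b,c]$ into blocks. Since $u$ has slope $0$ or $1$ there, $S^*$ attains $h_\varepsilon(u,I)$ on each of them. Hence $S^*$ is optimal, and
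\begin{equation*}
  F_u=X+\sum_Ih_\varepsilon(u,I)+Z .
\end{equation*}
We use two reflections. If $\psi=-u$ on $[0,t]$, the $\psi$-weight of $-S$ on $[0,t]$ equals the $u$-weight of $S$. If $\psi=2r-u$ on $[0,t]$, the $\psi$-weight of $2-S$ equals the $u$-weight of $S$ plus $\psi(t)-u(t)$. So the largest weights of pieces on $[0,b]$ are $X$ for $v$ and $X+w(b)-u(b)$ for $w$. On $[c,\infty)$ they are $Z$ for both.\par
For $I\subset[b,c]$, condition (A3) gives $|v(I)|\le|u(I)|$ and $|\bar w(I)|\le|\bar u(I)|$. By (\ref{dual}),
\begin{equation*}
  h_\varepsilon(v,I)\le h_\varepsilon(u,I),\qquad h_\varepsilon(w,I)\le h_\varepsilon(u,I)+w(I)-u(I).
\end{equation*}
Summing these bounds, we obtain $D\le0$ and $E\le0$.\par
It remains to show that one of them is $0$. Consider class 0. If $S^*(t)=0$ for some $t\in[b,c]$, replacing $S^*$ by $-S^*$ below $t$ gives $D\ge0$. Otherwise $S^*=1$ on $[b,c]$. We then keep $S^*$ or replace it by $2-S^*$ below $b$, according as $w=u$ or $w=2r-u$ there, and get $E\ge0$.\par
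Consider class 1. If $S^*(t)=1$ for some $t\in[b,c]$, replacing $S^*$ by $2-S^*$ below $t$ gives $E\ge0$. Otherwise $S^*=0$ on $[b,c]$, and using $\pm S^*$ below $b$ gives $D\ge0$. Thus (\ref{DE}) is proved.

\subsection{Proof of necessity}
We need one more lemma.
\begin{lemma} \label{lemma edge}
Let $|\psi(I)|\le|\chi(I)|$ for all intervals $I$, and let $\chi$ have slope $\tau=\pm1$ on $[b,c]$, where $b<c$.
\begin{itemize}
\item[(i)] If $\psi=\eta\chi$ on $[0,b]$ with $\eta=\pm1$, and $\tau\chi[x,b]<0$ for some $x<b$, then $\psi=\eta\chi$ on $[0,t]$ for some $t>b$.
\item[(ii)] If $\psi-\chi$ is constant on $[c,\infty)$, and $\tau\chi[c,y]<0$ for some $y>c$, then $\psi-\chi$ is constant on $[t,\infty)$ for some $t<c$.
\end{itemize}
\end{lemma}
Indeed, in (i), for all $t$ slightly larger than $b$ we have
\begin{equation*}
  \bigl|\chi[x,b]+\eta\psi[b,t]\bigr|\le|\chi[x,t]|=|\chi[x,b]|-(t-b),\qquad|\psi[b,t]|\le t-b .
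\end{equation*}
These force $\eta\psi[b,t]=\tau(t-b)=\chi[b,t]$. Part (ii) is proved in the same way with the interval $[t,y]$.\par
Now assume (\ref{DE}) for all $R$, with $v\ne\pm u$ and $w\ne\pm u$.\par
\medskip\noindent\textit{Step 1.} For $\psi=v,w$, let $b_\psi$ be the supremum of all $t$ such that $\psi=\eta u+2jr$ on $[0,t]$ for some $\eta=\pm1$, $j\in\mathbb{Z}$. Let $c_\psi$ be the infimum of all $t$ such that $\psi-u$ or $\psi+u$ is constant on $[t,\infty)$, with $c_\psi=\infty$ if there is none. There are only two choices of sign, so by continuity these properties hold on the whole of $[0,b_\psi]$ and $[c_\psi,\infty)$. We claim
\begin{equation} \label{interlace}
  0<c_w\le b_v,\qquad 0<c_v\le b_w .
\end{equation}
Positivity follows from nondegeneracy. Suppose $b_v<t<c_w$, and consider block configurations having $t$ as an endpoint. Each of $D$ and $E$ is a sum of a part below $t$ and a part above $t$, and the two parts can be chosen independently. By Lemma~\ref{lemma rigid}, neither the lower part of $D$ nor the upper part of $E$ is constant. Choose the blocks below $t$ so that the former can be increased, and the blocks above $t$ so that the latter can be increased. Since $D\le0$ and $E\le0$ always, this configuration has $D<0$ and $E<0$, contrary to (\ref{DE}). The other inequality is proved in the same way.\par
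\medskip\noindent\textit{Step 2.} We show that $v=\pm u$ on $[0,b_v]$, after exchanging $v$ and $w$ if necessary when $C=0$. Write $v=\eta u+2jr$ there. If $j\ne0$, then at a point $x>0$ the equality $|v(x)|=|u(x)|$ is equivalent to $u(x)=-\eta jx$, and it gives $v(x)=-\eta u(x)$. We use
\begin{equation*}
  F_\varphi(\{x\})=|\varphi(x)|-x/2,\qquad F_\varphi(\{x,x\})=2\max(0,|\varphi(x)|-x).
\end{equation*}
Let $C>0$ and $j\ne0$. If $|v(x)|<|u(x)|$ for some $x\le b_v$, then $|u(x)|>x$. So $D<0$ for both $\{x\}$ and $\{x,x\}$. Then $E=0$ for both, which gives $|w(x)|-|u(x)|=C$ and $2(|w(x)|-|u(x)|)=C$. This is impossible, so $|v|=|u|$ and $v=-\eta u$ on $[0,b_v]$.\par
Let $C=0$ and $t=\min(b_v,b_w)$. We have $|u|=\max(|v|,|w|)$. If neither $v$ nor $w$ were $\pm u$ on $[0,t]$, the continuous function $u/r$ would take at most two integer values there, corresponding to $|v|=|u|$ and $|w|=|u|$. It would be constant, and one of $v,w$ would be $\pm u$ after all. So we may assume $v=\pm u$ on $[0,t]$. We are done unless $j\ne0$ and $t=b_w<b_v$. In that case $u=-\eta jr$ on $[0,t]$. Since $c_v\le t$ and $j\ne0$, the function $v+\eta u$ is constant on $[t,b_v]$. Hence $v=-\eta u$ on $[0,b_v]$.\par
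Put $m=b_v$. It is finite because $v\ne\pm u$. We distinguish two cases.\par
\medskip\noindent\textit{Step 3: the case $c_v\le m$.} Put $m_0=c_v$, and choose the sign of $v$ so that $v-u$ is constant on $[m_0,\infty)$. Since $v\ne u$, we have $v=-u$ on $[0,m]$. Thus $u$ is constant on $[m_0,m]$. By the definitions of $b_v$ and $c_v$, $u$ is not constant on any larger interval.\par
For $x\le m_0$ and $y>m$, the configuration $R(x,y)$ gives
\begin{equation} \label{fold}
  D=\bigl|u[m,y]-u[x,m]\bigr|-\bigl|u[m,y]+u[x,m]\bigr|\le0 .
\end{equation}
So $u[x,m]\,u[m,y]\ge0$. Changing the signs of $u$ and $v$ together if necessary, we have
\begin{equation} \label{lower}
  u[x,m]\ge0\quad(x\le m),\qquad u[m,y]\ge0\quad(y\ge m).
\end{equation}
The set $\Omega=\{x<m_0:u[x,m]>0\}$ accumulates at $m_0$. By (\ref{interlace}), we may choose the sign of $w$ so that $w-u$ is constant on $[m,\infty)$, and we have $w=\eta u+2jr$ on $[0,m_0]$.\par
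If $x\in\Omega$ and $u[m,y]>0$, then (\ref{fold}) is strict, so $E=0$. With $\lambda$ given by (\ref{lambda}) for $\psi=w$, this reads
\begin{equation*}
  \lambda(x)+\bigl|w[x,m]+u[m,y]\bigr|-u[x,m]-u[m,y]=C .
\end{equation*}
Since $u[m,y]$ takes all sufficiently small positive values, $w[x,m]\ge0$. Therefore, for $x\in\Omega$,
\begin{equation} \label{const}
  \lambda(x)-w(x)+u(x)=(2j\eta+1-\eta)u(x)+2j(j-1)x=C-w(m)+u(m).
\end{equation}
If $(\eta,j)$ is $(1,0)$ or $(-1,1)$, then $w=u$ or $w=2r-u$ on $[0,m_0]$. Otherwise (\ref{const}) shows that $u$ agrees on $\Omega$ with an affine function of slope $\theta$, where $\theta=1-j$ for $\eta=1$ and $\theta=j$ for $\eta=-1$. Letting $x\to m_0$ in $\Omega$, we get $u[x,m]=\theta(m_0-x)$ on $\Omega$. The continuous function $u[x,m]/(m_0-x)$ on $[0,m_0)$ thus takes only the values $0$ and $\theta$, so it equals $\theta$. Hence $u=\theta r$ on $[0,m_0]$, and again $w=2r-u$ or $w=u$ there. The last expression in (\ref{lambda}) shows that the left-hand side of (\ref{const}) vanishes for both possibilities. We conclude that
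\begin{equation*}
  \bar w=\pm\bar u\ \text{ on }[0,m_0],\qquad C=w(m)-u(m).
\end{equation*}
By (\ref{dual}), every block configuration on $[0,y]$ with $y\ge m$ now gives
\begin{equation*}
  \sum_I\bigl(h_\varepsilon(\bar w,I)-h_\varepsilon(\bar u,I)\bigr)\le0,
\end{equation*}
with arbitrary parities $\varepsilon$. Blocks in $[0,m_0]$ or $[m,\infty)$ contribute $0$ to this sum. Even blocks in $[m_0,m]$ contribute a nonnegative amount, because $\bar u$ has slope $-1$ there. Any odd block can be completed to a configuration by such blocks. Hence
\begin{equation} \label{contraction}
  |\bar w(I)|\le|\bar u(I)|\quad\text{for all }I .
\end{equation}
In particular, the slopes of $w$ on $[m_0,m]$ lie in $[0,2]$.\par
Let $b$ be the largest point of $[m_0,m]$ such that $\bar w=\pm\bar u$ on $[0,b]$. Let $c$ be the smallest point of $[b,m]$ such that $w-u$ is constant on $[c,\infty)$. Then (A2) and the conditions of class 0 are satisfied, and (\ref{lower}) gives the lower bounds in (A1). The upper bounds are $\bar u[x,b]\le0$ and $\bar u[c,y]\le0$. If $b<c$, they follow from (\ref{contraction}), the choice of $b$ and $c$, and Lemma~\ref{lemma edge} with $(\psi,\chi,\tau)=(\bar w,\bar u,-1)$.\par
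If $b=c$, then $\bar w=-\bar u$ on $[0,b]$ because $w\ne u$. The single block $[0,x]$ gives $E=2\bar u[x,b]\le0$. This is strict for some $x$, again because $w\ne u$. For such $x$ and $y>b$, (\ref{contraction}) reads
\begin{equation*}
  \bigl|\bar u[b,y]-\bar u[x,b]\bigr|\le\bigl|\bar u[b,y]+\bar u[x,b]\bigr|,
\end{equation*}
so $\bar u[b,y]\le0$. Thus the triple is admissible of class 0.\par
\medskip\noindent\textit{Step 4: the case $c_v>m$.} Put $c=c_v\le\infty$. By (\ref{interlace}), $c_w\le m<c\le b_w$. Choose the signs so that $v=u$ on $[0,m]$ and $w-u$ is constant on $[m,\infty)$. On $[0,b_w]$ we have $w=\eta u+2jr$, and $\eta=1$ would give $w=u$ everywhere. Hence $w=2jr-u$ on $[0,b_w]$, and $u$ has slope $j$ on $[m,c]$. Changing all three signs if necessary, we assume $j\ge0$.\par
The function $\lambda(x)=2j(jx-u(x))$ is constant on $[m,c]$. Every block configuration with an endpoint $t\in(m,c)$ has $E=\lambda(m)-C$. If this were negative, $D$ would vanish on all these configurations, and Lemma~\ref{lemma rigid}(i) would give $b_v\ge t$. Therefore $C=\lambda(m)$. If $j=0$, then $C=0$ and $w=-u$ on $[0,b_w]$, and exchanging $v$ and $w$ leads to Step 3.\par
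Let $j\ge1$. For $x\le m$ put
\begin{equation*}
  \delta(x)=w[x,m]-u[x,m]=2\bigl(j(m-x)-u[x,m]\bigr).
\end{equation*}
The single block $[0,x]$ gives $E=\lambda(x)-C=-j\delta(x)$, so $\delta\ge0$. Also $\delta\not\equiv0$, because $w\ne u$.\par
Suppose $j\ge2$. If $\delta(x)>0$ and $y>m$, the configuration $R(x,y)$ has
\begin{equation*}
  E=\bigl|u[x,y]+\delta(x)\bigr|-\bigl|u[x,y]\bigr|-j\delta(x)<0 .
\end{equation*}
So $D=0$, that is, $|v(y)-u(x)|=|u(y)-u(x)|$. If $u$ took two values on the set $\{\delta>0\}$, we would get $v=u$ everywhere. Hence $u$ is constant on this set, and $\delta$ is strictly decreasing on it. Each of its components must therefore contain $0$, so the set is an interval $[0,x_1)$. Thus $u=0$ on $[0,x_1]$ and $u=j(r-x_1)>0$ on $(x_1,c)$. Taking $x=0$ shows $|v|=|u|$ everywhere. Hence $v=\pm u$ on $[0,c)$, contrary to $b_v=m<c$.\par
Therefore $j=1$. Put $b=m$. Then $C=w(b)-u(b)$, and $\delta\ge0$ means $u[x,b]\le b-x$. If $c<\infty$, change the sign of $v$ if necessary so that $v-u$ is constant on $[c,\infty)$. Blocks in $[0,b]$ or $[c,\infty)$ contribute $0$ to $D$, and even blocks in $[b,c]$ contribute a nonnegative amount. As in (\ref{contraction}), we obtain $|v(I)|\le|u(I)|$ for all $I$. So the slopes of $v$ on $[b,c]$ lie in $[-1,1]$. Lemma~\ref{lemma edge} with $(\psi,\chi,\tau)=(v,u,1)$, together with $b=b_v$ and $c=c_v$, gives $u[x,b]\ge0$ and $u[c,y]\ge0$.\par
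Finally, take $x$ with $\delta(x)>0$ and $y>c$. For the block $[0,x]$ followed by the even block $I=[x,y]$, (\ref{dual}) gives $E=h_1(\bar w,I)-h_1(\bar u,I)$. Hence
\begin{equation*}
  \bigl|\bar u[c,y]+\delta(x)/2\bigr|\le\bigl|\bar u[c,y]-\delta(x)/2\bigr|,
\end{equation*}
and $u[c,y]\le y-c$. The triple is admissible of class 1. This completes the proof of Proposition~\ref{prop main}.

\subsection{Proof of Proposition \ref{prop test}}
Multiplying $r,u,v,w$ and $C$ by a common positive factor preserves (\ref{DE}), so it is enough to treat $A=N+1$. Put $b=c=N^2+N$. Let $u$ have slopes $N,-1,0,1$ on $[0,N]$, $[N,N+1]$, $[N+1,b]$, $[b,\infty)$, so that $u(b)=N^2-1$. Define $v=-u$ and $w=2r-u$ on $[0,b]$, and extend them by (A2). Then $C=2(N+1)$. All conditions of class 0 are satisfied, except that $u[x,b]<0$ for some $x\in(0,N+1)$.\par
Let $R$ have at most $N$ amplitudes, which we may take distinct and different from $b$. Suppose first that all are smaller than $b$. Then $D=0$. By the reflection $S\to2-S$, $F_w-C$ is the $u$-weight of a piece on $[0,b]$ with value $2$ next to $b$. One step (\ref{down}) turns it into a walk, so $E\le0$.\par
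Otherwise at most $N-1$ amplitudes lie below $b$. The argument of Section~\ref{sec suff} applies, except when step (\ref{up}) has $0<x<N+1$. In that case $S=0$ just below $x$, so $S\le N-2$ on $(0,x)$. We instead add $2$ to $S$ on the whole of $[0,b]$. The weight changes by
\begin{equation*}
  2u(b)-2\int_0^b(S+1)\,dr\ge2(N^2-1)-2(N-1)(N+1)=0 .
\end{equation*}
So (\ref{DE}) is true for at most $N$ amplitudes.\par
Now let $R$ consist of $N$ amplitudes equal to $N$ and one amplitude $y>b$. On $(0,N)$ the value $N-1$ is optimal for $u$ within its parity, and $1-N$ is optimal for $v$. Both can be reached from either value $\pm1$ on $(N,y)$. Hence
\begin{equation*}
  D=|v[N,y]|-|u[N,y]|=|y-b+1|-|y-b-1|>0 .
\end{equation*}
Thus Proposition~\ref{prop test} is proved.
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{B\"acklund Transformations for an Arbitrary Dispersion Relation}
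%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Fix $\rho>0$. In this section the amplitudes of $f$ lie in $(0,\rho]$, and $g$ is obtained from $f$ by adding a soliton of amplitude $r_{N+1}=\rho$ and arbitrary phase. Consider
\begin{equation} \label{backlund}
  f(\bn+\ba_0)+g(\bn+\ba_0')=\max_{i=1,2}\bigl(f(\bn+\ba_i)+g(\bn+\ba_i')-A_i\bigr).
\end{equation}
Define $M_i$ and $\varphi_i$ on $[0,\rho]$ by (\ref{def phi}). We call (\ref{backlund}) nondegenerate if $(M_i,\varphi_i)\ne(M_0,\varphi_0)$ for $i=1,2$. Let $\hat\varphi_i$ be the continuous extension of $\varphi_i$ with slope $\frac12$ on $[\rho,\infty)$.
\begin{proposition} \label{prop back}
A nondegenerate relation (\ref{backlund}) holds if and only if $M_0=M_1=M_2$ and, after exchanging $i=1,2$ if necessary, $(\hat\varphi_0,\hat\varphi_1,\hat\varphi_2)$ is admissible with $c\le\rho$, $A_1=0$ and $2A_2=C$. These conditions are sufficient for degenerate relations as well.
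\end{proposition}
For transformations of the shape (\ref{NTback}), the criterion is a single pair of inequalities.
\begin{proposition} \label{prop NTback}
Let $\omega\cdot\bk=r$ and $\theta=\omega\cdot\ba$. The relation
\begin{equation*}
  f(\bn)+g(\bn+\ba)=\max\bigl(f(\bn+\ba)+g(\bn),\ f(\bn+\ba-\bk)+g(\bn+\bk)-\rho+\theta(\rho)\bigr)
\end{equation*}
holds if and only if
\begin{equation} \label{cone}
  0\le\theta(\rho)-\theta(x)\le\rho-x\qquad(0\le x\le\rho).
\end{equation}
\end{proposition}
This is (\ref{NTback}) when $\bk=(k,-l)$ and $\theta=\alpha p-\beta q$. The assumptions of \cite{NT} make both $\theta$ and $r-\theta$ nondecreasing, which is stronger than (\ref{cone}). For example, let $q=\min(p,L)$, $k>0$, $l\ge0$ and $p_{N+1}>L>0$. It suffices to check (\ref{cone}) at $p=0$ and $p=L$, so the exact range of (\ref{NTback}) is
\begin{equation*}
  0\le\alpha\le k,\qquad(\alpha-k)\frac{p_{N+1}}{L}-l\le\beta\le\alpha\frac{p_{N+1}}{L}.
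\end{equation*}
It strictly contains the range given in \cite{NT}.\par
To prove Proposition~\ref{prop back}, assume first that $M_0=M_1=M_2$. For $R\subset(0,\rho]$ and $z\in\mathbb{Z}$, let $F^z_\varphi(R)$ be the largest $\varphi$-weight on $[0,\rho]$ of $z+S$, where $S$ is a walk of $R$. Then
\begin{equation*}
  F^0_\varphi=F_\varphi,\qquad F^1_\varphi=F_{\varphi-r}+\varphi(\rho)-\rho/2 .
\end{equation*}
We have $g=\max(f(s),\,s_{N+1}+f(s-r))$ with $s_{N+1}$ arbitrary. So (\ref{backlund}) is equivalent to the two identities obtained by keeping only the first, or only the second, argument. By (\ref{expansion}) these are
\begin{equation} \label{two}
  F^e_{\varphi_0}(R)=\max_{i=1,2}\bigl(F^e_{\varphi_i}(R)-2A_i\bigr),\qquad e=0,1,\quad R\subset(0,\rho].
\end{equation}
We claim that (\ref{two}) is equivalent to (\ref{reduced}) for the functions $\hat\varphi_i$. One direction follows from $F_{\hat\varphi}(R)=F^0_\varphi(R)$ and $F_{\hat\varphi}(R\cup\{y\})=F^1_\varphi(R)$ for large $y$.\par
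Conversely, let $R=R_-\cup R_+$ with $R_-\subset(0,\rho]$ and $R_+\subset(\rho,\infty)$. We may take the elements of $R_+$ distinct. Then
\begin{equation*}
  F_{\hat\varphi}(R)=\max_z\bigl(F^z_\varphi(R_-)+B(z)\bigr),
\end{equation*}
where $B(z)$ is the maximum of $-\frac12\int_\rho^\infty S(S-1)\,dr$ over the walks of $R_+$ with value $z$ next to $\rho$. We put $B(z)=-\infty$ if there is no such walk. Note that $B$ does not depend on $\varphi$.\par
If $z\ge2$, replacing $S$ by $2-S$ from $\rho$ until it first reaches $1$ shows $B(2-z)\ge B(z)$. If $z\le-1$, replacing $S$ by $-S$ until it first reaches $0$ shows $B(-z)\ge B(z)$. So $B$ is nonincreasing along each of the sequences
\begin{equation*}
  0,\,2,\,-2,\,4,\,-4,\dots\qquad\text{and}\qquad1,\,-1,\,3,\,-3,\dots .
\end{equation*}
Their initial segments are the sets $\{e-\nu,e-\nu+2,\dots,e+\nu\}$ with $e\in\{0,1\}$ and $\nu\ge0$. The maximum of $F^z_\varphi(R_-)$ over such a set is $F^e_\varphi(R_\nu)$, where $R_\nu$ is $R_-$ with $\nu$ copies of $\rho$ added. If $B_{e,\nu}$ is the minimum of $B$ on this set, we therefore have
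\begin{equation*}
  F_{\hat\varphi}(R)=\max_{e,\nu}\bigl(B_{e,\nu}+F^e_\varphi(R_\nu)\bigr).
\end{equation*}
Applying (\ref{two}) to each argument proves the claim. Sufficiency now follows from Section~\ref{sec suff}.\par
For necessity, add solitons with large phases to both $f$ and $g$. This gives (\ref{midpoint}) for the terms of (\ref{backlund}). If $M_1\ne M_0$, we again find $T_0=T_2-A_2$ and $M_2=M_0$. The claim, applied with two equal arguments on the right, gives $A_2=0$ and $F_{\hat\varphi_2}=F_{\hat\varphi_0}$. So $\hat\varphi_2=\pm\hat\varphi_0$, and the slope $\frac12$ excludes the minus sign. This contradicts nondegeneracy, and hence $M_0=M_1=M_2$.\par
Since $\hat\varphi_i\ne\pm\hat\varphi_0$ for $i=1,2$, the triple is admissible up to order and signs. The slopes at infinity are $\pm\frac12$, so $c<\infty$, and (A1) and (A2) force all signs to be positive. If $b<c$, then $u$ has slope $0$ or $1$ on $[b,c]$, so $c\le\rho$. If $b=c$, then $v=-u$ on $[0,c]$ by nondegeneracy, and again $c\le\rho$. Thus Proposition~\ref{prop back} is proved.\par
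In Proposition~\ref{prop NTback}, the three functions are $\theta$, $-\theta$ and $2r-\theta$. Under (\ref{cone}), their extensions form a triple of class 0 with $b=c=\rho$ and $C=2(\rho-\theta(\rho))$, so the relation holds. Conversely, (\ref{cone}) is clear if $\theta=0$ or $\theta=r$. Otherwise Proposition~\ref{prop back} applies. The functions $\theta$ and $r-\theta$ cannot both be constant on an interval, so (A2) gives $c=\rho$. Since $\theta$ has slope $0$ or $1$ on $[b,\rho]$, (A1) implies (\ref{cone}).\par
Next, we pass to Type II. Let $\tilde f$ and $\tilde g$ be the UP solutions of \cite{NT}. It is shown there that, after a common shift of the phases, they equal $2f-\sum_{j\le N}s_j$ and $2g-\sum_{j\le N+1}s_j$ up to additive constants. Hence the equations of Proposition~\ref{prop main} hold for $\tilde f$ with $A_i$ replaced by $2A_i$. The transformations of Proposition~\ref{prop back} hold for $\tilde f$ and $\tilde g$ with $A_i$ replaced by $2A_i+\frac12(\varphi_0(\rho)-\varphi_i(\rho))$.
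%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation to the Generalized Ultradiscrete KdV and Toda Equations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $d=2$, $\omega=(p,-q)$ and $r=kp+lq$, where $p$ and $q$ are otherwise arbitrary continuous functions of $r$. For $\Lambda>0$, let $\langle a,t\rangle$ be the continuous function vanishing at $0$ with slope $a$ on $[0,\Lambda]$ and slope $t$ on $[\Lambda,\infty)$.
\begin{proposition} \label{prop 2d}
If some nondegenerate equation (\ref{general}) holds, then $p$ and $q$ span the same space as $r$ and $\min(r,\Lambda)$ for some $\Lambda>0$. In that case, the nondegenerate equations which hold are exactly those with $M_0=M_1=M_2$, $A_1=0$, $A_2=(1-a)\Lambda$ and $(\varphi_0,\varphi_1,\varphi_2)$ equal to one of
\begin{align}
  &(\langle a,1\rangle,\ \langle a,t\rangle,\ \langle2-a,1\rangle),&&0\le a<1,\ -1\le t<1,\ (a,t)\ne(0,-1), \label{family1}\\
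  &(\langle a,t\rangle,\ \langle-a,t\rangle,\ \langle2-a,t\rangle),&&0<a<1,\ 0<t\le1, \label{family0}
\end{align}
up to the order of the two terms on the right and the signs of the $\varphi_i$.
\end{proposition}
Thus, up to a linear change of the independent variables, $q=\min(p,L)$ is the only possible dispersion relation.
\begin{proposition} \label{prop range}
Let $k>0$, $k+l>0$ and $L>0$. Each of (\ref{kdv}) and (\ref{toda}), with its dispersion relation, holds if and only if $k\ge1$ and $k+l\ge1$.
\end{proposition}
We prove Proposition~\ref{prop 2d} first. The triple (\ref{family1}) is of class 1 with $b=\Lambda$, $c=\infty$, and (\ref{family0}) is of class 0 with $b=c=\Lambda$. Both are nondegenerate. Conversely, let $(u,v,w)$ be a nondegenerate admissible triple. The functions $u,v,w,r$ lie in the span $\mathcal{V}$ of $p$ and $q$, and $\dim\mathcal{V}\le2$.\par
In class 0, $u+v$ vanishes on $[0,c]$ and equals $2u[c,y]$ at $y\ge c$. The function $u-v$ equals $2u$ on $[0,c]$ and is constant afterwards. Both are nonzero, so they form a basis of $\mathcal{V}$. Expanding $r$ in this basis shows that $u$ has a constant nonzero slope on each of $[0,c]$ and $[c,\infty)$. Hence $b=c$, and $\mathcal{V}$ is as stated with $\Lambda=c$. Then (A1) and $w\ne u$ give (\ref{family0}).\par
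A nondegenerate triple of class 1 with $b=c$ is also of class 0, so let $b<c$. The function $w-u$ is nonzero and constant on $[b,\infty)$. Hence $b>0$, $u\ne r$, and $r,w-u$ form a basis of $\mathcal{V}$. Since $u$ has slope $1$ on $[b,c]$, it has slope $1$ on $[b,\infty)$. Now write $v$ as a combination of $r$ and $u$. As $v=\pm u$ on $[0,b]$ but not everywhere, $u$ is linear on $[0,b]$. So $\mathcal{V}$ is as stated with $\Lambda=b$, and we obtain (\ref{family1}) after changing the sign of $v$ if necessary. Thus Proposition~\ref{prop 2d} is proved.\par
For (\ref{kdv}) the three functions are, up to sign, $r-q$, $r+q-2p$ and $r+q$. For (\ref{toda}) they are $r-p+q$, $r-p-q$ and $r+p-q$. Both triples have the form (\ref{family1}), with
\begin{equation*}
  (a,t,\Lambda)=\Bigl(1-\frac1{k+l},\ 1-\frac2k,\ (k+l)L\Bigr)\quad\text{and}\quad\Bigl(1-\frac1k,\ 1-\frac2{k+l},\ kL\Bigr)
\end{equation*}
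respectively, and $(1-a)\Lambda=L$. If $a\ge0$ and $t\ge-1$, the triple is admissible. Otherwise it is nondegenerate and does not occur in Proposition~\ref{prop 2d} for any order or signs. This proves Proposition~\ref{prop range}.\par
Consequently (\ref{kdv}) and (\ref{toda}) are two parametrizations of the single family (\ref{family1}), and over their exact range each of them covers it. The only other family is (\ref{family0}). With $q=\min(p,L)$ and $K=k+l$, it reads
\begin{equation*}
  f^n_i+f^{n+\alpha}_{i+\alpha-\kappa}=\max\bigl(f^{n+\alpha}_{i+\alpha}+f^n_{i-\kappa},\ f^{n+\alpha}_{i+\alpha-K}+f^n_{i+K-\kappa}-(K-\kappa)L\bigr),
\end{equation*}
where $0<\alpha\le k$ and $0<\kappa<K$. Here $a=\kappa/K$ and $t=\alpha/k$.
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
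We have given necessary and sufficient conditions for the generalized soliton solution to satisfy a nondegenerate three-term bilinear equation or B\"acklund transformation. Both are described by one pair of classes, in which the two terms on the right arise from the reflections $S\to-S$ and $S\to2-S$ of a walk. The classes contain arbitrary functions when there are three or more independent variables, and they reduce to two families with two parameters each when there are two. The conditions cannot be checked with a fixed number of solitons.\par
The classification concerns the interaction $\min(r_j,r_{j'})$ and a single continuous branch of the dispersion relation. We have not classified degenerate equations, which amount to bilinear inequalities or two-term identities. Equations with four or more terms, and transformations adding a soliton that is not the largest, are also left for future study.

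\end{document}
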